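\documentclass[a4paper]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\Fr}{F_{\mathrm{red}}}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}

\title{Wrapped Floer cohomology of Kodaira fibres by gluing}
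\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the Liouville completion of a neighbourhood of a singular fibre in an elliptic surface, with the real part of a holomorphic two-form as symplectic form. Lekili proved that, over any field and for any multiplicative bulk class, the wrapped Fukaya category of $M$ is generated by cocores whose endomorphisms form an explicit algebra in degree zero. We give a shorter proof. Wrapping preserves the tangent planes to the elliptic fibres, and the cocores are transverse to these planes. This excludes negative degrees without any analysis of Reeb chords. Cutting $M$ around the singular points of the fibre then gives generation, the algebra, and vanishing in positive degrees from one homotopy pushout.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to\mathbb D$ be a proper, relatively minimal elliptic fibration of a smooth complex surface over a disk, whose only singular fibre is
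\[
 F=\pi^{-1}(0)=\sum_{i=1}^r m_iC_i .
\]
Suppose that $\Omega$ is a nowhere zero holomorphic two-form near $F$, and put $\omega=\Ree\Omega$. Complex curves are then Lagrangian, and $F$ is not a multiple fibre, by the canonical bundle formula. For each $i$, take a small holomorphic disk $D_i$ which meets $F$ only at a smooth point $x_i\in C_i$ of $\Fr$, and is transverse to $C_i$ there. For small $\epsilon$, the neighbourhood $W=\{|\pi|\le\epsilon\}$ is a Liouville domain (Theorem~\ref{thm:sectors}). In its completion $M$, the disks extend to Lagrangian planes $L_i$, the cocores.

Fix a field $\kk$ and a class $\bb\in H^2(M;\kk^\times)$, and put $q_i=\bb([C_i])$. Let $\W_\bb(M)$ be the split-closed wrapped Fukaya category with this bulk class. Table~\ref{tab:algebras} assigns to $F$ an algebra $A_F(\bq)$ with one idempotent $e_i$ for each component. The entries are defined in Section~\ref{sec:algebras}.

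\begin{table}[ht]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
Type of $F$ & $A_F(\bq)$\\
\midrule
$I_n$, $I_n^*$, $IV^*$, $III^*$, $II^*$ & $\Lambda^{\bq}(Q)$ for the dual graph
 $Q=\widetilde A_{n-1},\widetilde D_{n+4},\widetilde E_6,\widetilde E_7,\widetilde E_8$\\
$II$ & $\kk\langle x,y,z\rangle/(q+x+z+zyx,\ 1+x+z+xyz)$\\
$III$, $IV$ & relations \eqref{eq:III}, \eqref{eq:IV} with $t_i=q_ie_i$\\
\bottomrule
\end{tabular}
\par\vspace{6pt}
\caption{The algebras $A_F(\bq)$.}
\label{tab:algebras}
\end{table}

\begin{theorem}[{Lekili \cite[Theorem~1.1]{Lek}}]\label{thm:main}
Give the planes $L_i$ their holomorphic gradings. For every $F$, $\kk$ and $\bb$, they generate $\W_\bb(M)$, and
\[
 \HW^d_\bb(L_i,L_j;\kk)=
 \begin{cases} e_jA_F(\bq)e_i,& d=0,\\ 0,& d\neq0.\end{cases}
\]
The algebra $A_F(\bq)$ is a minimal model for the endomorphism $A_\infty$ algebra of $\bigoplus_iL_i$. Hence $\W_\bb(M)\simeq\Perf A_F(\bq)$.
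\end{theorem}

We keep the strategy of \cite{Lek}, which is to play a dg model in nonpositive degrees against a Floer complex in nonnegative degrees. The three steps that carry it out are replaced by simpler ones.

The main change is in the degree bound. In \cite{Lek} it requires relative periods, a Stokes and Sard argument to make the Reeb chords nondegenerate, and an interpolation between radial Hamiltonians and Hamiltonians pulled back from the base. We observe that radial wrapping already preserves the Lagrangian distribution tangent to the fibres of $\pi$. The cocores therefore stay transverse to it, so every degree is the Morse index of a quadratic form (Proposition~\ref{prop:degrees}).

The second change is in the Liouville form. A single monotone cutoff joins the radial model at a singular point to the cotangent model along the components. Its error term has the favourable sign, so it needs no estimate. The same coordinates display the front of the Legendrian link of the singular point. We use no handle cancellations and no classification of Legendrian links.

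The third change is that one gluing theorem replaces the surgery formula for $M$, the computation for plumbing links, and the separate proof of generation. The bulk class is trivial on both pieces of the gluing, and it enters the calculation only by rescaling the gluing map.

We rely on the general theory of Ganatra, Pardon and Shende \cite{GPS1,GPS2,GPS3}, and on the known partially wrapped category of a rainbow closure in $S^3$ \cite{AE,CN,CS}. The results of \cite{GPS2} are stated there without a bulk class, and Proposition~\ref{prop:GPS} checks that their proofs allow one. This takes the place of the corresponding checks in \cite[Section~5]{Lek} for the surgery formula and for generation.

\begin{remark}
No result of \cite{Lek} is assumed, but several devices come from that paper. They are the normal form in Lemma~\ref{lem:normal}, the use of cut-off cotangent models, the use of the graph-index rule, and the argument in Section~\ref{sec:gluing} that removes grading shifts by positivity. Multiplicative preprojective algebras \cite{CBS} were related to plumbings by Etg\"u and Lekili \cite{EtL}, and Karabas and Lee \cite{KL} computed the categories of plumbings by sectorial gluing. That an invariant Lagrangian distribution controls indices is familiar from geodesic flows \cite{Mane}. For wrapping sections of torus fibrations, see \cite{Pas,Gro}. The fronts in Section~\ref{sec:neighbourhoods} are Stokes diagrams, as in \cite{STWZ}.
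\end{remark}

\subsection{Organisation}
Section~\ref{sec:neighbourhoods} constructs the Liouville form and cuts $M$ into sectors. Section~\ref{sec:algebras} describes the algebra of each singular point. Section~\ref{sec:degrees} proves the degree bound. Section~\ref{sec:gluing} glues the pieces and proves Theorem~\ref{thm:main}.

\begin{conventions}
The Liouville field $Z$ of $\lambda$ satisfies $\iota_Z\omega=\lambda$. Paths compose from right to left. We use the model of wrapped Fukaya categories in \cite{GPS2}. Given a cocycle $\eta$ representing $\bb$, a brane is an exact, graded, spin, cylindrical Lagrangian with a trivialisation of $\eta$ and a local system of finite rank. A holomorphic disk is weighted by the value of $\eta$ on it, corrected by the trivialisations along its boundary; compare \cite[Section~3]{Sie}. The planes $L_i$ carry trivial local systems of rank one.
\end{conventions}

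\section{Neighbourhoods of singular fibres as unions of sectors}
\label{sec:neighbourhoods}

Let $\Sigma$ be the singular set of $\Fr$. By Kodaira's classification \cite[Section~V.7]{BHPV}, the normalisation of each $C_i$ is a sphere, and the germ of $\Fr$ at a point $p\in\Sigma$ is one of the following curves.
\begin{equation}\label{eq:models}
\begin{array}{c|c|c|c|c}
 \text{type}&\text{curve}&n&\ell&\beta\\ \hline
 \text{node}&y^2=x^2&2&1&\sigma_1^2\\
 II&y^2=x^3&2&3/2&\sigma_1^3\\
 III&y^2=x^4&2&2&\sigma_1^4\\
 IV&y^3=x^2y&3&1&(\sigma_1\sigma_2)^3
\end{array}
\end{equation}
Each curve has $n$ sheets $y=cx^\ell$, with $c\in\{0,\pm1\}$. The last column is the braid $\beta=\Delta^{2\ell}$, where $\Delta$ is the positive half twist on $n$ strands. We use the letter $\nu$ for branches of $\Fr$ at points of $\Sigma$. Let $S_i$ be obtained from $C_i$ by removing a small open disk about the singular point from each of its branches. It is a sphere with one boundary circle for each branch $\nu$ on $C_i$.

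\begin{theorem}\label{thm:sectors}
For all sufficiently small $\epsilon$, the form $\omega$ has a primitive on $W$ which vanishes on each $D_i\cap W$ and whose Liouville field points outwards along $\partial W$. The completion $M$ is the union of the Liouville sectors
\[
 X_{\mathrm{reg}}=\coprod_i T^*S_i,\qquad
 X_{\mathrm{sing}}=\coprod_{p\in\Sigma}X_p ,
\]
which meet along a hypersurface with neighbourhood $\coprod_\nu T^*S^1\times T^*[0,1]$. The plane $L_i$ is the cotangent fibre of $S_i$ at $x_i$. Up to deformation, $X_p$ is the sector associated with $(\C^2,\Lambda_p)$, where $\Lambda_p$ is the Legendrian satellite of the standard unknot with pattern $\Delta^2\beta$.
\end{theorem}

This satellite is the rainbow closure of $\beta$ \cite[Section~2.2]{CN}. Put $\kappa=1/(\ell+1)$ and $\xi=\kappa(x\partial_x+\ell y\partial_y)$.

\begin{lemma}\label{lem:normal}
There are holomorphic coordinates at $p$ in which $\Fr$ is the curve in \eqref{eq:models} and $\Omega=dx\wedge dy$. The branches of $\Fr$ may be matched with those of the model in any prescribed way.
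\end{lemma}

\begin{proof}
Linear maps permute the branches of each model arbitrarily. Start with coordinates that give the required curve and matching, and write $\Omega=f\,dx\wedge dy$. The function $h=\int_0^1f(t^\kappa x,t^{\kappa\ell}y)\,dt$ satisfies $h+\xi h=f$ and $h(0)\ne0$. Hence $d(h^\kappa x)\wedge d(h^{\kappa\ell}y)=\Omega$. The substitution $(x,y)\mapsto(h^\kappa x,h^{\kappa\ell}y)$ preserves every branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}]
Put $\mu=\log|\pi|$. Near $p$, the form $\lambda_p=\Ree\iota_\xi\Omega$ is a primitive of $\omega$ with Liouville field $Z_p=\xi+\bar\xi$. Since $\pi$ is a unit times a quasi-homogeneous polynomial of positive degree,
\[
 Z_p\mu=\Ree(\xi\pi/\pi)\ge c_0>0
\]
off $F$ in a small ball about $p$. Along the punctured branch $y=cx^\ell$, use the coordinates
\[
 u=s+i\theta=\log x,\qquad w=-\sigma+i\tau=x(y-cx^\ell),
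\]
with $\theta$ taken modulo $2\pi$, or modulo $4\pi$ for the cusp. Then $\Omega=du\wedge dw$ and $\xi=\kappa\partial_u+w\partial_w$, so
\begin{equation}\label{eq:chart}
 \omega=d\sigma\wedge ds+d\tau\wedge d\theta,\qquad
 \lambda_p=\sigma\,ds+\tau\,d\theta-\kappa\,d\sigma .
\end{equation}
Thus $(s,\theta,\sigma,\tau)$ is a cotangent chart along the branch.

Choose $s_0$ so negative that the part $s\le s_0+3$ of every branch lies in its ball and misses the points $x_i$. Remove from $\Fr$ the parts $s<s_0$, including $\Sigma$. By the relative Lagrangian neighbourhood theorem, the charts \eqref{eq:chart} over the collars $s_0\le s\le s_0+3$ extend to a cotangent chart along the remaining compact surface, in which $D_i$ is the fibre at $x_i$. Let $\chi(s)$ be a nonincreasing function, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge s_0+1$, and extend it by zero beyond the collars. Define
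\[
 \lambda=\lambda_{\mathrm{can}}-\kappa\,d(\chi\sigma)
\]
in the cotangent chart, and $\lambda=\lambda_p$ near the removed parts. This is a primitive of $\omega$ near $\Fr$, and it vanishes on $D_i$ near $x_i$.

We claim that $Z\mu>0$ off $F$ in a neighbourhood of $F$. This is known where $\lambda=\lambda_p$. In the cotangent chart, let $E$ be the fibrewise Euler field and $\rho$ the distance to $F$. Along $C_i$ the function $\pi$ vanishes to order $m_i$, so $E\mu=m_i+O(\rho)$. This settles the claim beyond the collars, where $Z=E$. On a collar,
\[
 Z=\chi Z_p+(1-\chi)E-\kappa\chi'\,\sigma\partial_\sigma .
\]
Here $\mu-m_i\log|w|$ is smooth, so
\[
 \sigma\partial_\sigma\mu=m_i\frac{\sigma^2}{\sigma^2+\tau^2}+O(\rho).
\]
Since $0\le\chi\le1$ and $\chi'\le0$, we obtain
\begin{equation}\label{eq:outward}
 Z\mu\ge\min(c_0,1)-O(\rho),
\end{equation}
which proves the claim. As $\pi$ is proper, $W$ lies in this neighbourhood for small $\epsilon$, and it is then a Liouville domain.

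Cut $W$ along the hypersurfaces $s=s_0+2$, near which $\lambda=\lambda_{\mathrm{can}}$. This cuts the surface $S_i$ out of $C_i$. The piece containing $S_i$ is a fibrewise star-shaped neighbourhood of the zero section, because $E\mu>0$. It therefore completes to $T^*S_i$, and $D_i$ completes to a fibre. Let $N_p$ be the piece containing $p$, and $X_p$ its completion.

On $N_p$, replace $\chi$ by $(1-t)\chi+t$ for $0\le t\le1$. The bound \eqref{eq:outward} holds uniformly in $t$. For $t>0$, the field $Z$ also points outwards along the face $s=s_0+2$. Tilting $Z$ outwards along the finite boundary is the passage from a sector to its Liouville pair \cite[Lemma~2.32]{GPS1}; here the stop is $\Fr\cap\partial N_p$. At $t=1$, the piece $N_p$ is star-shaped for $Z_p$. So the pair is a deformation of $(\C^2,\lambda_p)$ stopped at the link $\Lambda_p$ of the model curve.

It remains to draw $\Lambda_p$. The Liouville flow identifies $\{|x|=1\}$ with the complement of the link of $\{x=0\}$ in the contact boundary of $\C^2$. Apply \eqref{eq:chart} with $w=xy$. The contact form on $\{|x|=1\}$ becomes $\tau\,d\theta-\kappa\,d\sigma$, so this hypersurface is $J^1S^1$ with height function $\kappa\Ree w$. Its zero section is the link of the plane $\{y=0\}$, a standard unknot. The front of $\Lambda_p$ consists of the $n$ graphs
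\[
 \theta\longmapsto\kappa c\cos\bigl((\ell+1)\theta\bigr),\qquad 0\le\theta\le2\pi .
\]
They all cross at each of the $2\ell+2$ zeros of the cosine. The pattern is therefore $\Delta^{2\ell+2}=\Delta^2\beta$.
\end{proof}

\begin{remark}
The primitives of $\omega$ on $W$ that vanish on the disks and point outwards form a convex set. By deformation invariance, $\W_\bb(M)$ and its objects $L_i$ do not depend on which one is used. In particular they agree with those of \cite{Lek}.
\end{remark}

\section{The algebras associated with the singular points}
\label{sec:algebras}

\subsection{Presentations}
For a normal crossing fibre, orient and order the edges of the dual graph $Q$. Add a reverse arrow $a^*$ for each arrow $a$. The multiplicative preprojective algebra $\Lambda^{\bq}(Q)$ is obtained from the resulting path algebra by inverting all $1+aa^*$ and $1+a^*a$, and imposing
\begin{equation}\label{eq:mpa}
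 \prod_{a:\,\bullet\to i}(e_i+aa^*)=q_i\prod_{a:\,i\to\bullet}(e_i+a^*a)
\end{equation}
at each vertex, with both products in the chosen order \cite{CBS}.

For each type of singular point, consider a quiver whose vertices are the branches, together with an invertible loop $t_\nu$ at each vertex, and the following relations. For a node, the arrows are $a^*:1\to2$ and $a:2\to1$, and
\begin{equation}\label{eq:node}
 t_1=e_1+aa^*,\qquad t_2^{-1}=e_2+a^*a .
\end{equation}
For $II$, the arrows are three loops $x,y,z$, and
\begin{equation}\label{eq:II}
 t+x+z+zyx=0,\qquad 1+x+z+xyz=0 .
\end{equation}
For $III$, the arrows are $a,c:1\to2$ and $b,d:2\to1$, and
\begin{equation}\label{eq:III}
 t_1=e_1+ba+da+dc+dcba,\qquad t_2^{-1}=e_2+ab+ad+cd+abcd .
\end{equation}
For $IV$, the arrows are $a:1\to2$, $b:1\to3$, $c:2\to3$ and their respective reverses $d,e,f$. With $A=ec-d$, $B=fb-a-fca$ and $C=ca-b$, the relations are
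\begin{equation}\label{eq:IV}
\begin{aligned}
 t_1&=e_1+da+eb-eca,\\
 t_2&=e_2+fc-Bt_1^{-1}A,\\
 t_3&=e_3+Ct_1^{-1}e-(c+Ct_1^{-1}A)\,t_2^{-1}(f-Bt_1^{-1}e).
\end{aligned}
\end{equation}
Setting $t_i=q_ie_i$ in \eqref{eq:II}, \eqref{eq:III} and \eqref{eq:IV} gives the algebras $A_{II}$, $A_{III}$ and $A_{IV}$, in the same presentations as in \cite{Lek}.

\subsection{The local categories}
Give each component $\Lambda_\nu$ of $\Lambda_p$ the bounding spin structure. Orient the components either all as boundaries of their branches or all oppositely. Complex conjugation preserves $\lambda_p$ and each branch and exchanges these two choices, so what follows holds for both. A cotangent fibre of $T^*\Lambda_\nu$ then has wrapped endomorphism algebra $\kk[t_\nu^{\pm1}]$. The functor $\W(T^*\Lambda_p)\to\W(X_p)$ sends this fibre to the linking disk $K_\nu$ of $\Lambda_\nu$.

\begin{proposition}\label{prop:local}
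For suitable gradings of the disks $K_\nu$, their endomorphism algebra in $\W(X_p)$ is quasi-isomorphic, under $\bigoplus_\nu\kk[t_\nu^{\pm1}]$, to a dg algebra $\mathcal G_p$ obtained by freely adjoining generators of degrees $0$ and $-1$. The algebra $H^0(\mathcal G_p)$ has the presentation \eqref{eq:node}, \eqref{eq:II}, \eqref{eq:III} or \eqref{eq:IV}, according to the type of $p$.
\end{proposition}

\begin{proof}
We use two known results. First, the endomorphism algebra of the linking disks of a Legendrian link is its Chekanov--Eliashberg algebra with loop space coefficients, and the functor from $\W(T^*\Lambda_p)$ is the inclusion of the coefficients. This is \cite[Conjecture~3]{EkL}, proved in \cite[Theorems~1.1--1.3 and Remark~1.4]{AE}. The comparison maps are signed counts of rigid disks, so any field may be used.

Second, this algebra is computed for the satellite with pattern $\Delta^2\beta$ in \cite[Proposition~5.2]{CN}; we use the form given in \cite[Lemma~2.3]{CS}. For $\beta=\sigma_{i_1}\cdots\sigma_{i_m}$, put $P=P_{i_1}(z_1)\cdots P_{i_m}(z_m)$. Here $P_i(z)$ is the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$ inserted in positions $i,i+1$. The generators of degree $0$ are the $z_j$ and the entries of a lower and an upper unitriangular matrix, $\mathsf L$ and $\mathsf U$. The generators of degree $-1$ are the entries of an $n\times n$ matrix $\mathsf Y$, and
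\begin{equation}\label{eq:differential}
 d\mathsf Y=P^{-1}-\mathsf{TLU}.
\end{equation}
With the bounding spin structures, $\mathsf T=\diag(t_1,\dots,t_n)$, except that $\mathsf T=\diag(t,-1)$ for the cusp. We take this dg algebra as $\mathcal G_p$.

The equation $P^{-1}=\mathsf{TLU}$ says that the successive pivots in the Gaussian elimination of $P^{-1}$ are the entries of $\mathsf T$, and it determines $\mathsf L$ and $\mathsf U$. Name the $z_j$ by the arrows, in the order $a^*,a$ for a node and alphabetically otherwise. For $n=2$, the pivots are $(P^{-1})_{11}$ and $(P_{22})^{-1}$, which gives \eqref{eq:node}, \eqref{eq:II} and \eqref{eq:III}. For $IV$,
\[
 P^{-1}=\begin{pmatrix}
 e_1+da+eb-eca&A&-e\\ B&e_2+fc&-f\\ C&-c&e_3
 \end{pmatrix},
\]
and its pivots are \eqref{eq:IV}.
\end{proof}

The signs in $\mathsf T$ can be checked from the fact that an exact filling gives a module with $t_\nu=1$. A smooth branch fills its boundary, and the resulting module is the one-dimensional module at its vertex. For the cusp, the link has a punctured torus filling, and \eqref{eq:II} forces $t=1$ in every one-dimensional module.

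\section{Wrapped Floer cohomology}
\label{sec:degrees}

Choose a Hermitian metric near $F$ whose fundamental form $\alpha$ satisfies $\alpha^2=\omega^2$. Then $\alpha-i\Imm\Omega$ is a complex volume form for an almost complex structure compatible with $\omega$, and it is positive on every complex line. It defines a grading structure on $W$ in which complex lines have phase zero. Extend this structure to $M$ by the Liouville flow. The \emph{holomorphic grading} of $L_i$ is the one that is zero on $D_i\cap W$.

\begin{lemma}\label{lem:index}
Let $V$ be a Lagrangian plane in a symplectic vector space of dimension four, and let $U_V$ be the space of Lagrangian planes transverse to $V$. If two mutually transverse graded planes lie in the same component of the preimage of $U_V$ in the graded Lagrangian Grassmannian, then their index is $0$, $1$ or $2$.
\end{lemma}

\begin{proof}
Identify the vector space with $T^*\R^2$ so that $V$ is the fibre. Then $U_V$ consists of the graphs of differentials of quadratic forms. After a common shift, both planes have the grading transported from the zero section through such graphs. By the graph-index rule \cite[Section~2d]{Sei}, their index is the Morse index of the difference of the two forms.
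\end{proof}

\begin{proposition}\label{prop:degrees}
With the holomorphic gradings, $\HW^d_\bb(L_i,L_j;\kk)=0$ for $d<0$.
\end{proposition}

\begin{proof}
On $W\setminus\Sigma$, let $V$ be the field of complex lines tangent to the reduced fibres of $\pi$. It is continuous across $C_i\setminus\Sigma$, since a local $m_i$th root of $\pi$ is a submersion there. It is transverse to $D_i$ at $x_i$, hence along $D_i\cap W$ for small $\epsilon$. Extend $V$ from $\partial W$ to the end $[1,\infty)\times\partial W$ by the Liouville flow. We obtain a continuous Lagrangian distribution on $M\setminus\Sigma$. On the end it is tangent to the Lagrangian tori $\{r\}\times\pi^{-1}(\zeta)$, where $r\ge1$ and $|\zeta|=\epsilon$.

At a point of $W\setminus\Sigma$, the complex lines other than $V$ form a connected subset of $U_V$. With grading zero, they therefore lie in a single component of the preimage of $U_V$. Call the graded planes in this component \emph{horizontal}, and extend this notion to the end by the Liouville flow. Every tangent plane of every $L_i$ is horizontal.

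The group $\HW^*_\bb(L_i,L_j)$ is the direct limit of the groups $\HF^*_\bb(\phi^1_H(L_i),L_j)$, where $H$ vanishes on $W$, is a function of $r$ on the end, and is eventually linear, with slopes that tend to infinity and are not lengths of Reeb chords. Such an $H$ is constant on each of the Lagrangian tori above, so $X_H$ is tangent to them. Hence $\phi_H^t$ preserves $V$, and by continuity in $t$ it preserves horizontality.

The intersection $\phi_H^1(L_i)\cap L_j$ is compact. Make it transverse by a $C^1$-small, compactly supported Hamiltonian perturbation. Horizontality is an open condition, so it survives. By Lemma~\ref{lem:index}, every generator of the Floer complex has degree $0$, $1$ or $2$. The bulk class does not affect generators or degrees, and the assertion passes to the limit.
\end{proof}

\section{Gluing and generation}
\label{sec:gluing}

\subsection{Gluing with a bulk class}
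For $\bb=1$ and trivial local systems, the following is \cite[Theorems~1.13, 1.14 and~1.28]{GPS2}.

\begin{proposition}\label{prop:GPS}
The following statements hold for any bulk class, with branes as in the Conventions.
\begin{enumerate}
\item For a Legendrian link $\Lambda$, the linking disks generate $\W_\bb(\C^2,\Lambda)$. For a compact connected manifold $S$, possibly with boundary, a cotangent fibre generates $\W_\bb(T^*S)$.
\item Let $M=X_1\cup X_2$, where the two sectors meet along a hypersurface with neighbourhood $N\times T^*[0,1]$, and $X_1$, $X_2$, $N$ are Weinstein up to deformation. Then the functor from the homotopy pushout of
\[
 \W_\bb(X_1)\longleftarrow\W_\bb(N)\longrightarrow\W_\bb(X_2)
\]
to $\W_\bb(M)$ is fully faithful, and its image generates.
\end{enumerate}
\end{proposition}

\begin{proof}
In \cite{GPS2}, each intersection point contributes an orientation line to the Floer complex, and each rigid disk gives an isomorphism between tensor products of these lines. We tensor each line with a bulk coefficient line and with the space of maps between the fibres of the local systems. We multiply each isomorphism by the weight of the disk and by parallel transport. The moduli spaces do not change. The new factors depend only on the homotopy class of the disk and are multiplicative under gluing. Thus every identity obtained by counting the ends of a one-dimensional moduli space still holds. Continuation elements are defined in a neighbourhood of a single brane, where $\eta$ is trivialised. This gives the categories and the functors induced by inclusions of sectors.

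The cited theorems are deduced from three Floer-theoretic statements, using only isotopies of Lagrangians and formal arguments with localisations. It suffices to check these three.

\emph{Stopped inclusions are fully faithful} \cite[Section~8]{GPS2}. The proof exhibits cofinal wrappings for which Floer cohomology in the smaller and in the larger sector is computed by the same generators and the same disks. These disks also have the same weights.

\emph{Stabilisation is fully faithful} \cite[Theorem~1.5]{GPS2}. Only products with $T^*[0,1]$ and $(\C,\{\pm\infty\})$ are needed. Pull back $\eta$ and the brane data from the first factor, so that a curve is weighted by its component in that factor. Full faithfulness rests on identifying strips in a product with pairs of strips, and this identification respects weights.

\emph{The wrapping exact triangle} \cite[Theorem~1.10]{GPS2}. Let $L^w$ be a small positive pushoff of a connected brane $(L,\mathcal E)$ which crosses the stop once, with linking disk $K$. Then $L^w$ is isotopic to a boundary connected sum $L\#K$ \cite[Proposition~1.11]{GPS2}. The handle and $K$ are contractible, so the brane data of $L$ extend over them, and $K$ acquires a constant local system. The triangle $L^w\to L\to K$ comes from an action filtration on the Floer complexes of $L\#K$. The associated graded complexes count exactly the disks with boundary on $L$ or on $K$, and these keep their weights. So the triangle persists, and $K$ with its constant local system is a direct sum of linking disks of rank one.

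The first map of the triangle is a class in $\HF^0(L^w,L)\cong H^0(L;\End\mathcal E)$. Test the triangle against a small disk which links the boundaries of $L$ and $L^w$ at infinity and misses $K$. This shows that the class is invertible on one fibre of $\mathcal E$. It is therefore the continuation element up to an automorphism of $\mathcal E$, which does not affect its cone.
\end{proof}

\subsection{The pushout}
We apply Proposition~\ref{prop:GPS} to the decomposition in Theorem~\ref{thm:sectors}, with $N=\coprod_\nu T^*S^1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a base point on each boundary circle of $S_i$. The cotangent fibre there is the linking disk $K_\nu$ in $X_p$, and it is isotopic to $L_i$ in $T^*S_i$. Grade it by this isotopy. Proposition~\ref{prop:GPS} now shows that the $L_i$ generate $\W_\bb(M)$, and that their endomorphism algebra is the homotopy pushout of the endomorphism algebras of these generators.

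Each $X_p$ is contractible and each $T^*S_i$ retracts onto a graph. We may thus trivialise $\eta$ on $X_{\mathrm{sing}}$ and on $X_{\mathrm{reg}}$, and compute in the untwisted categories of both. On the circle labelled by $\nu$, the two trivialisations differ by a rank one local system, with holonomy $h_\nu$. Evaluating $\eta$ on $S_i$ and on the disks that cap it off gives
\[
 q_i=\prod_{\nu\subset C_i}h_\nu .
\]

The surface $S_i$ is holomorphic, so it has phase zero, and the grading structure on $T^*S_i$ is the standard one. Give $S_i$ the spin structure of the sphere, which is bounding on each boundary circle. The endomorphism algebra of $L_i$ in $T^*S_i$ is then $C_{-*}(\Omega S_i;\kk)\simeq\kk[\pi_1S_i]$, compatibly with the inclusions of the collars \cite[Theorem~1.1 and Proposition~1.3]{GPS3}. For any prescribed order of the boundary circles, we can join them to $x_i$ so that
\[
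 \pi_1S_i=\Bigl\langle\gamma_\nu\ (\nu\subset C_i)\Bigm|\prod\gamma_\nu=1\Bigr\rangle .
\]
On $N$ we use the trivialisation that comes from $X_{\mathrm{sing}}$. The functor to $X_{\mathrm{reg}}$ then sends $t_\nu$ to $h_\nu^{\pm1}\gamma_\nu$, with the same exponent for all $\nu$. Reversing all the circles changes this exponent, and Proposition~\ref{prop:local} allows either orientation, so we take it to be $+1$. The endomorphism algebra of $L_i$ in $T^*S_i$ is therefore
\begin{equation}\label{eq:vertex}
 \mathcal K_i=\kk\bigl\langle t_\nu^{\pm1}:\nu\subset C_i\bigr\rangle\Big/\Bigl(\prod t_\nu-q_i\Bigr).
\end{equation}

The grading of $K_\nu$ differs from that in Proposition~\ref{prop:local} by an integer $g_\nu$, which does not depend on $\bb$. Shifting the objects of $\mathcal G_p$ accordingly changes the degree of a generator from $\nu$ to $\nu'$ by $g_{\nu'}-g_\nu$. The shifted algebra is still a semifree extension of $\bigoplus_\nu\kk[t_\nu^{\pm1}]$. Since the model category of dg categories over a field is left proper \cite{Hol}, the strict pushout computes the homotopy pushout. Thus the endomorphism algebra of $\bigoplus_iL_i$ is quasi-isomorphic to the dg algebra $\mathcal B$ obtained from $\bigoplus_i\mathcal K_i$ by freely adjoining the generators $z_j,\mathsf L,\mathsf U,\mathsf Y$ of all the shifted $\mathcal G_p$, with differential \eqref{eq:differential}.

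We claim that $g_\nu=g_{\nu'}$ for any two branches at the same point $p$. In type $II$ there is nothing to prove. Otherwise take $\bb=1$. Let $\Gamma$ be the quiver with vertices $i$ and with the crossing generators $z_j$ of all the singular points as arrows, and let $J\subset\kk\Gamma$ be the arrow ideal. The relations \eqref{eq:node}, \eqref{eq:III} and \eqref{eq:IV} hold modulo $J^2$ when every $t_\nu$ is the identity. Hence there is a dg map $\mathcal B\to\kk\Gamma/J^2$ which fixes the arrows and kills $\mathsf Y$. So every arrow is a cocycle with nonzero class. There are arrows between $\nu$ and $\nu'$ in both directions, of degrees $g_{\nu'}-g_\nu$ and $g_\nu-g_{\nu'}$. Both degrees are nonnegative by Proposition~\ref{prop:degrees}, which proves the claim.

A common shift does not change $\mathcal G_p$. Consequently, for every $\bb$, the algebra $\mathcal B$ lies in nonpositive degrees, and $H^0(\mathcal B)$ is presented by the local relations together with \eqref{eq:vertex}. For $II$, $III$ and $IV$, each component has a single branch, so \eqref{eq:vertex} reads $t_i=q_ie_i$ and $H^0(\mathcal B)=A_F(\bq)$. For a normal crossing fibre, label the branches at each node so that branch $1$ lies at the head of the corresponding arrow of $Q$. On $C_i$, list the heads in the chosen order, followed by the tails in the reverse order. By \eqref{eq:node}, the relation in \eqref{eq:vertex} becomes \eqref{eq:mpa}, and inverting the $t_\nu$ is the required localisation. So $H^0(\mathcal B)=A_F(\bq)$ in this case too.

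Finally, $\mathcal B$ has no cohomology in negative degrees, by Proposition~\ref{prop:degrees}. The projection $\mathcal B\to H^0(\mathcal B)=A_F(\bq)$ is therefore a quasi-isomorphism of dg algebras, and it respects the idempotents. This gives the groups $\HW^*_\bb(L_i,L_j;\kk)$ and the minimal model. Since the $L_i$ generate, $\W_\bb(M)\simeq\Perf A_F(\bq)$.
\end{proof}

\end{document}
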